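\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\done}{\bar d_1}
\newcommand{\dtwo}{\bar d_2}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{The exact asymptotic distance between\\ Bernoulli and Poisson processes}
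\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schuhmacher and Xia bounded the $\dtwo$-distance between a Bernoulli process with success probability $p$ on $n$ equally spaced sites in $[0,1]$ and the Poisson process of rate $np$, and conjectured a bound of smaller order. We prove their conjecture and determine the distance itself. Uniformly in $n\ge1$ and $0<p\le1$ it equals $\kappa(1-\sqrt{1-p})/\sqrt{np}+O(1/n)$, where $\kappa=\frac{4\pi-1}{3\pi}\sqrt{2/\pi}$, and the order of this uniform remainder is optimal. We also give an explicit bound for unequal success probabilities and treat grids in higher dimensions. In the plane a logarithmic factor is necessary.
\end{abstract}

\section{Introduction}

The error of Poisson process approximation is often measured in a Wasserstein metric built on optimal matchings. Let $\mfn$ be the set of finite point patterns on a compact metric space $(\mcx,d_0)$ with $d_0\le1$. For $\xi=\sum_{i=1}^l\delta_{y_i}$ and $\eta=\sum_{i=1}^m\delta_{z_i}$ with $m\ge l\vee1$, Schuhmacher and Xia (2008) put
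\[
 \done(\xi,\eta)=\done(\eta,\xi):=\frac1m\Bigl(\min_\pi\sum_{i=1}^l d_0(y_i,z_{\pi(i)})+m-l\Bigr),
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$. The induced distance between the laws of two point processes is
\[
 \dtwo(\Xi,\Xi'):=\min\EE\done(\Xi,\Xi')=\sup_f|\EE f(\Xi)-\EE f(\Xi')|,
\]
with the minimum over couplings and the supremum over functions that are $1$-Lipschitz for $\done$. In the older metric $d_2$ of Barbour and Brown (1992), patterns of different sizes are always at distance~$1$.

The basic example is the Bernoulli process $\Xi=\sum_{i=1}^nX_i\delta_{i/n}$ on $[0,1]$, with independent $X_i\sim\Be(p)$, compared with the homogeneous Poisson process $\Pi$ of rate $np$. Its $d_2$-error does not vanish as $n\to\infty$ with $p$ fixed (Xia, 1997; Ruzankin, 2004). Xia and Zhang (2008, 2012) obtain vanishing $d_2$-errors by replacing $\Pi$ with other processes, and Ruzankin and Borisov (2020) study couplings of the partial sums in the uniform norm. For $\dtwo$, the best result known to us is that of Schuhmacher and Xia (2008; Theorem~4.C of the arXiv version):
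\begin{equation}\label{eq:old}
 \dtwo(\Xi,\Pi)\le\Bigl(\frac1{2n}+\frac p2\Bigr)\wedge\frac1{\sqrt{3np}}
 +\frac{(0.95+\ln^+(np))\,p}{\frac12\vee\sqrt{(n-1)p(1-p)}}.
\end{equation}
They conjectured a bound of order $(1/n+p)/(1\vee\sqrt{np})$. The gap is more than a logarithm: for $p=n^{-1/3}$ the two orders are $n^{-1/3}$ and $n^{-2/3}$.

In this article we show that the exact order is $p/(1\vee\sqrt{np})$ for all $n$ and $p$, which proves the conjecture. Our main result, Theorem~\ref{thm:main}, also gives the leading constant and the optimal uniform remainder:
\begin{equation}\label{eq:main}
 \biggl|\dtwo(\Xi,\Pi)-\kappa\,\frac{1-\sqrt{1-p}}{\sqrt{np}}\biggr|\le\frac Cn,
 \qquad \kappa:=\frac{4\pi-1}{3\pi}\sqrt{\frac2\pi}=0.979\ldots
\end{equation}
For the total counts, asymptotically exact Poisson approximation errors go back to Deheuvels and Pfeifer (1986). For the processes, Donsker's theorem suggests the form of the leading term when $p$ is fixed, since after centring both resemble multiples of one Brownian motion. For small $p$, however, $\Xi$ and $\Pi$ are far closer to each other than to that limit, so they have to be compared directly.

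We join them by the immigration-death process of Barbour and Brown (1992), and show that it acts as a dilation about the mean, up to a fourth difference. Section~2 expresses $\done$ through a norm, Section~3 bounds fourth differences, and Section~4 contains the distance estimates. The proofs for Section~2 are in the appendix.

\section{Definitions and properties of the matching norm}

Let $\mcx=[0,1]^D$ and $d_0(x,y)=|x-y|\wedge1$. We take $n$ to be a $D$-th power and call the points $x_1,\dots,x_n$ of $n^{-1/D}\{1,\dots,n^{1/D}\}^D$ the sites. For $0<p\le1$ put $q:=1-p$, $\lambda:=np$ and $\mu:=p\sum_i\delta_{x_i}$. The process $\Xi$ retains each site independently with probability $p$, and $\Pi$ is the Poisson process with expectation measure $\lambda\Leb$. Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend on $D$ only.

\begin{defi}
For $g:\mcx\to\RR$ let $\norm g_*$ be the larger of $\sup|g|$ and the Lipschitz constant of $g$. On the space $\mfm$ of finite signed measures define the bounded Lipschitz norm
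\[
 \norm\nu:=\sup\{\nu(g);\ \norm g_*\le1\}.
\]
We write $d_W$ for the Wasserstein distance between laws with respect to this norm. For $F:\mfm\to\RR$ let $\Delta_xF(\nu):=F(\nu+\delta_x)-F(\nu)$ and $\nabla_xF(\nu):=F(\nu)-F(\nu-\delta_x)$. As functions of $x$ these are denoted by $\Delta F(\nu)$ and $\nabla F(\nu)$.
\end{defi}

\begin{prop}\label{prop:norm}
The following statements hold.
\begin{enumerate}
\item For $\xi,\eta\in\mfn$ we have $\done(\xi,\eta)=\norm{\xi-\eta}/(|\xi|\vee|\eta|\vee1)$. This metric extends to the metric
\[
 \rho(\nu,\nu'):=1\wedge\frac{\norm{\nu-\nu'}}{\nu(\mcx)\vee\nu'(\mcx)\vee1}\qquad\text{on }\mfm.
\]
\item Let $\nu$ be a difference of two point patterns, $g^+(x):=\norm{\nu+\delta_x}-\norm\nu$ and $g^-(x):=\norm\nu-\norm{\nu-\delta_x}$. Then $\norm{g^\pm}_*\le1$ and $\nu(g^\pm)=\norm\nu$.
\item There is $\zeta\in\mfn$ with $\bigl||\zeta|-\lambda\bigr|<1$ and $\norm{\zeta-\mu}\le C\bigl(1+(npq)^{1-1/D}\bigr)$.
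\end{enumerate}
\end{prop}

Statement (ii) is a version of the fact that marginal values in an assignment problem solve the dual problem (Leonard, 1983). It is the source of our sharp lower bounds.

For $D=1$ and $H(t):=\nu[0,t]$ we have $\nu(g)=H(1)g(1)-\int_0^1Hg'$. This extends the norm to all pairs $(H,H(1))\in L^1[0,1]\times\RR$, and in particular to the paths of a standard Brownian motion~$B$.

\begin{prop}\label{prop:line}
Let $D=1$.
\begin{enumerate}
\item $\norm\nu=|H(1)|+\min_\alpha\int_0^1|H(t)-H(1)\alpha[0,t]|\,dt$, where $\alpha$ runs over the probability measures on $[0,1]$.
\item If $V_i$ are independent and centred, and $y_i\in[0,1]$, then $\EE\norm{\sum_iV_i\delta_{y_i}}^2\le\frac94\sum_i\Var V_i$.
\item $\EE\norm B=\kappa$, the constant in \eqref{eq:main}.
\end{enumerate}
\end{prop}

\section{Smoothing of Lipschitz continuous functions}

Our first proposition bounds a fourth difference by splitting it over dyadic scales, in the spirit of Koml\'os, Major and Tusn\'ady (1975). On the interval, the same argument for a third difference would lose a logarithm.

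\begin{prop}\label{prop:smooth}
Let $b>0$ and $N=\sum_iN_i\delta_{x_i}$ with independent $N_i$. Suppose that either
\begin{enumerate}
\item $N_i\sim\Po(b)$, and $\EE\norm{\Delta\phi(N+\omega)}_*^2\le M^2$ for all $\omega\in\mfn$ with $|\omega|\le3$; or
\item $N_i$ is normal with variance $b$, and $\phi$ is $M$-Lipschitz for $\norm\cdot$.
\end{enumerate}
Then $|\EE\Delta_x^4\phi(N)|\le CM(nb)^{-1/D}$ for every site $x$.
\end{prop}

\begin{proof}
Choose nested cubes of sites $\{x\}=I_0\subset\dots\subset I_K$, where $I_k$ has $2^k\wedge n^{1/D}$ sites per side and $I_K$ is the first to be the whole grid. In case (i) let $T_k$ be the average of the operators $\Delta_y$, $y\in I_k$. In case (ii) let $T_k\phi(\nu):=\phi(\nu+u_k)-\phi(\nu)$, where $u_k$ is the uniform distribution on $I_k$. These operators commute, so
\begin{equation}\label{eq:tele}
 \Delta_x^4=T_K^4+\sum_{k<K}\sum_{j=0}^3T_k^jT_{k+1}^{3-j}(T_k-T_{k+1}).
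\end{equation}
Both $|(T_k-T_{k+1})\phi|$ and, for $k=K$, $|T_K\phi|$ are at most $C(|I_k|/n)^{1/D}$ times $\norm{\Delta\phi}_*$ in case (i), and times $M$ in case (ii).

On taking expectations, the other three operators contribute a factor of at most $C\min\{1,(b|I_k|)^{-3/2}\}$. The bound $C$ follows by expanding the differences. The other bound follows in case (i) from the Cauchy--Schwarz inequality and
\[
 b^3\sum_{y,y',y''}\bigl(\EE\Delta_y\Delta_{y'}\Delta_{y''}\psi(N)\bigr)^2\le6\,\EE\psi(N)^2,
\]
which is Bessel's inequality for Charlier polynomials (Last and Penrose, 2011, Theorem~1.1). In case (ii) it holds because a third derivative of the normal density, along vectors of Euclidean length at most $|I_k|^{-1/2}$, has $L^1$-norm at most $C(b|I_k|)^{-3/2}$. Thus \eqref{eq:tele} gives
\[
 |\EE\Delta_x^4\phi(N)|\le CM\sum_{k\le K}(|I_k|/n)^{1/D}\min\{1,(b|I_k|)^{-3/2}\}\le CM(nb)^{-1/D}.\qedhere
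\]
\end{proof}

The second proposition concerns $D=1$. For a real random variable $A$ write $[A]_m:=\sum_{i=1}^mA^{(i)}\delta_{i/m}$, with independent copies $A^{(i)}$ of $A$. Call $A$ \emph{$M$-regular} if $\EE A^4\le M$ and $A=c(N+J)+d$, where $1/M\le c\le M$, $|d|\le c$, $N$ is Poisson with mean at least $1/M$, and $J$ is integer-valued and independent of $N$.

\begin{prop}\label{prop:three}
Let $A$ be $M$-regular, and let $A'$ be $M$-regular or normal. If their first three moments agree, then $d_W([A]_m,[A']_m)$ is bounded by a constant that depends only on $M$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $M$. We may assume $m\ge2$. Put $l:=\lfloor m/2\rfloor$. Merging the sites in pairs, and dropping the last one if $m$ is odd, shows that $[A]_m$ is within $O(1)$ of a sum of two independent copies of $[A]_l$. We replace these by copies of $[A']_l$, one at a time. It therefore suffices to bound
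\[
 |\EE f([A]_l+[A'']_l)-\EE f([A']_l+[A'']_l)|
\]
for $1$-Lipschitz $f$, independent summands and $A''\in\{A,A'\}$.

Take $c,d$ from the representation of $A''$ if $A''$ is regular, and from that of $A$ otherwise. Then $A$ and $A'$ are, in some order, $cU+d$ and $cV+d$, where $U$ is integer-valued. The function $\phi(\nu):=c^{-1}\EE f(c\nu+[d]_l+[A'']_l)$ is $1$-Lipschitz. By Proposition~\ref{prop:smooth}, applied in the regular case conditionally on the copies of $J$,
\[
 |\Delta_{i/l}^4\phi(\nu)|\le C/l\qquad\text{for all $\nu$ and $1\le i\le l$.}
\]
We show that $|\EE\phi([U]_l)-\EE\phi([V]_l)|\le C$ by Lindeberg's method. As $\phi$ is known to be smooth only along integer steps, we carry the fractional parts from site to site.

Write $U_i,V_i$ for the copies of $U,V$, and set
\[
 \phi_i(\nu):=\EE\phi\Bigl(\nu+\sum_{j>i}U_j\delta_{j/l}\Bigr),\qquad
 P_i(\nu,x;u):=\sum_{k=0}^3\binom uk\Delta_x^k\phi_i(\nu).
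\]
For $r\in[0,1]$, the function $P_i(\nu,x;r)$ is $C$-Lipschitz in $x$. Moreover, for integers $j$ and sites $x$,
\begin{equation}\label{eq:newton}
 |P_i(\nu+j\delta_x,x;r)-P_i(\nu,x;j+r)|\le C(1+j^4)/l.
\end{equation}
Indeed, the cubics in $u$ that interpolate a function $\psi$ at $k+1,\dots,k+4$ and at $k,\dots,k+3$ differ by $\Delta^4\psi(k)\binom{u-k-1}3$, and we sum over $k$ between $0$ and $j$.

Let $S_i:=V_1+\dots+V_i$, $r_i:=S_i-\lfloor S_i\rfloor$, $\nu_i:=\sum_{j\le i}(\lfloor S_j\rfloor-\lfloor S_{j-1}\rfloor)\delta_{j/l}$ and $e_i:=\EE P_i(\nu_i,i/l;r_i)$. Then $e_0=\EE\phi([U]_l)$. Also $e_l=\EE\phi([V]_l)+O(1)$, because $\norm{\nu_l-[V]_l}\le2$. With $x=i/l$, inequality \eqref{eq:newton} and the Lipschitz property in $x$ give
\begin{align*}
 e_i&=\EE P_i(\nu_{i-1},x;r_{i-1}+V_i)+O(1/l),\\
 e_{i-1}&=\EE P_i(\nu_{i-1}+U_i\delta_x,x;r_{i-1})+O(1/l)
 =\EE P_i(\nu_{i-1},x;r_{i-1}+U_i)+O(1/l).
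\end{align*}
The final expectations in the two lines are equal, since $P_i$ is a cubic in its last argument and $U_i,V_i$ are independent of $(\nu_{i-1},r_{i-1})$. Summing over $i$ completes the proof.
\end{proof}

\section{Estimates of the $\dtwo$-distance}

Let $S$ be a sum of independent Bernoulli and Poisson variables with $\EE S=\lambda$. Integrating $\EE z^S\le e^{-\lambda(1-z)}$ against $(1-z)^{j-1}$ over $[0,1]$ shows that
\begin{equation}\label{eq:neg}
 \EE(S+1)^{-j}\le\EE\frac{j!}{(S+1)\cdots(S+j)}\le j!\,\lambda^{-j}.
\end{equation}
For $\lambda\ge1$ we also have $\EE(S-\lambda)^4\le4\lambda^2$. By \eqref{eq:neg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ratio}
 \EE(\lambda/T-1)^2=O(1/\lambda)\qquad\text{if $T\ge(S+1)/3$ and $\EE(T-\lambda)^4=O(\lambda^2)$.}
\end{equation}

At a single site we interpolate by $Z=X+N$, where $X\sim\Be(a)$ and $N\sim\Po(b)$ are independent, $0\le a\le p$ and $b:=p-a$. Let $\Delta$ and $\nabla$ also denote forward and backward differences on the integers. For $\phi$ of polynomial growth we have $\EE\phi(Z)=\EE(1+a\Delta)\phi(N)$, and hence
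\begin{equation}\label{eq:der}
 -\frac d{da}\EE\phi(Z)=a\,\EE\Delta^2\phi(N).
\end{equation}

\subsection{An explicit bound for general Bernoulli processes}

\begin{prop}\label{prop:explicit}
Let $y_i\in[0,1]$, let $X_i\sim\Be(p_i)$ be independent, and let $\Pi'$ be the Poisson process with expectation measure $\sum_ip_i\delta_{y_i}\neq0$. Then
\[
 \dtwo\Bigl(\sum_iX_i\delta_{y_i},\Pi'\Bigr)\le2\sqrt2\,\frac{(\sum_ip_i^3)^{1/2}}{\sum_ip_i}.
\]
\end{prop}

\begin{proof}
In the single-site notation, $R:=X-a+(1-X)(N-b)$ is centred, has variance $p(1-a)$, and satisfies $\EE R\psi(Z)=p(1-a)\EE\Delta\psi(N)$. At site $i$ use the parameters $p_i$ and $a_i=tp_i$, where $0<t<1$. Put $\Theta_t:=\sum_iZ_i\delta_{y_i}$ and $V_i:=a_iR_i/(1-a_i)$, so that $\Var V_i\le t^2p_i^3/(1-t)$. If $f$ is $1$-Lipschitz for $\done$, then $\norm{\Delta f(\xi)}_*\le1/(|\xi|+1)$, and \eqref{eq:der} yields
\[
 \Bigl|\frac d{dt}\EE f(\Theta_t)\Bigr|=\Bigl|\EE\sum_iV_i\Delta_{y_i}f(\Theta_t)\Bigr|
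 \le\EE\frac{\norm{\sum_iV_i\delta_{y_i}}}{|\Theta_t|+1}
 \le\frac{3\sqrt2}2\,\frac t{\sqrt{1-t}}\,\frac{(\sum_ip_i^3)^{1/2}}{\sum_ip_i}.
\]
The last step uses Proposition~\ref{prop:line}(ii) and \eqref{eq:neg}. Finally, $\int_0^1t(1-t)^{-1/2}dt=4/3$.
\end{proof}

\subsection{The interpolation as an approximate dilation}

In this subsection $D$ is arbitrary and $\lambda\ge1$. With independent copies $Z_i=X_i+N_i$ of $Z$, put
\[
 \Xi_a:=\sum_iZ_i\delta_{x_i},\qquad Y_a:=\Xi_a-\mu,\qquad v:=\Var Z=p-a^2,\qquad\sigma_a:=\sqrt{nv}.
\]
Thus $\Xi_p=\Xi$, while $\Xi_0$ is distributed as $\Pi$ with its points rounded up to the sites. Also $\sigma_p=\sqrt{\lambda q}$ and $\sigma_0=\sqrt\lambda$. Take $\zeta$ from Proposition~\ref{prop:norm}(iii), and define functions of $\sigma=\sigma_a$ by
\[
 h(\sigma):=\EE\norm{\Xi_a-\zeta},\qquad
 \varepsilon(\sigma):=1+\sigma^{2-2/D}+\bigl(\EE\norm{Y_a}^2/\lambda\bigr)^{1/2}.
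\]
Since $npq\le\sigma^2$, we have $\norm{\zeta-\mu}=O(\varepsilon)$ and $\EE\norm{Y_a}=h+O(\varepsilon)$.

\begin{prop}\label{prop:flow}
For $0\le a\le a'\le p$ with $\sigma_{a'}>0$,
\begin{enumerate}
\item $\sigma h'(\sigma)=h(\sigma)+O(\varepsilon(\sigma))$ on $(\sigma_p,\sigma_0)$;
\item $d_W(Y_a,Y_{a'})\le\int_{\sigma_{a'}}^{\sigma_a}(h+C\varepsilon)\,d\sigma/\sigma$;
\item $\lambda\,\dtwo(\Xi_a,\Xi_{a'})=\int_{\sigma_{a'}}^{\sigma_a}(h+O(\varepsilon))\,d\sigma/\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<a<p$ and $\beta:=ab/v\in[0,1]$. At a single site,
\[
 \EE(Z-p)\psi(Z)=a(1-a)\EE\Delta\psi(N)+b\,\EE\Delta\psi(Z)=v\,\EE(1+\beta\Delta)\Delta\psi(N).
\]
Take $\psi=(1-\beta)\Delta\phi+\beta\nabla\phi=(1-\beta\nabla)\Delta\phi$. Because $\Delta-\nabla=\Delta\nabla$, we have $(1+\beta\Delta)(1-\beta\nabla)=1+\beta(1-\beta)\Delta\nabla$, so this choice cancels the third difference. Using \eqref{eq:der} and $\sigma\frac d{d\sigma}=-\frac va\frac d{da}$, we obtain
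\begin{equation}\label{eq:key}
 \sigma\frac d{d\sigma}\EE\phi(Z)=\EE(Z-p)\psi(Z)-ab(1-\beta)\,\EE\Delta^4\phi(N-1).
\end{equation}

Now let $F:\mfm\to\RR$ satisfy
\begin{equation}\label{eq:adm}
 \norm{\Delta F(\xi-\delta_y)}_*\le C\bigl(1+\lambda/(|\xi|+1)\bigr)\qquad(\xi\in\mfn,\ y\in\mcx),
\end{equation}
and apply \eqref{eq:key} at each site. The fourth difference at $x_i$ is $\EE\Delta_{x_i}^4F(\Xi_a-(X_i+1)\delta_{x_i})$. It is $O((nb)^{-1/D})$ by Proposition~\ref{prop:smooth}(i), applied conditionally on the $X_j$, and \eqref{eq:neg}. As $nb\le\sigma^2$, it follows that
\begin{equation}\label{eq:dil}
 \sigma\frac d{d\sigma}\EE F(\Xi_a)=\EE\,Y_a(G)+O(\varepsilon),\qquad
 G:=(1-\beta)\Delta F(\Xi_a)+\beta\nabla F(\Xi_a).
\end{equation}

If $F$ is $1$-Lipschitz for $\norm\cdot$, then $\norm G_*\le1$, which gives (ii). The functions $g^\pm$ of Proposition~\ref{prop:norm}(ii) for $\nu=\Xi_a-\zeta$ satisfy
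\begin{equation}\label{eq:euler}
 Y_a(g^\pm)=\norm{\Xi_a-\zeta}+(\zeta-\mu)(g^\pm)=\norm{\Xi_a-\zeta}+O(\varepsilon).
\end{equation}
So the choice $F(\nu)=\norm{\nu-\zeta}$ gives (i).

\emph{Upper bound in (iii):} Extend a function $f$ that is $1$-Lipschitz for $\done$ to one that is $1$-Lipschitz for $\rho$, and put $F:=\lambda f$. Then \eqref{eq:adm} holds, and $\norm G_*\le\lambda/T$ with $S:=|\Xi_a|$ and $T:=(S-1)\vee1$. By \eqref{eq:ratio}, $|\EE Y_a(G)|\le\EE\norm{Y_a}+C\varepsilon$. Now integrate \eqref{eq:dil}.

\emph{Lower bound in (iii):} Put $\tau(s):=\lambda/(s\vee|\zeta|)$ and $F(\nu):=\tau(\nu(\mcx))\norm{\nu-\zeta}$. On $\mfn$ this is $\lambda\done(\cdot,\zeta)$. Since $|\zeta|\ge\lambda/2$, we have
\[
 \tau\le2,\qquad|\tau(s+1)-\tau(s)|\le\frac\lambda{(s\vee|\zeta|)^2}\le\frac4\lambda,\qquad
 |\tau(s\pm1)-1|\le\frac{2(|s-\lambda|+1)}\lambda.
\]
For $\nu=\xi-\delta_y$ of mass $s$ we have $\norm{\nu-\zeta}\le s+2+|\zeta|\le4(s\vee|\zeta|)$. Hence $\norm{\Delta F(\nu)}_*\le10$, and \eqref{eq:adm} holds. The function $G$ equals
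\[
 (1-\beta)\tau(S+1)g^++\beta\tau(S-1)g^-
\]
plus a constant function of modulus at most $4\norm{\Xi_a-\zeta}/\lambda$. By \eqref{eq:euler}, $\EE Y_a(G)$ therefore differs from $h$ by at most
\[
 C\varepsilon+\frac C\lambda\,\EE\bigl[(|S-\lambda|+1)(\norm{Y_a}+\norm{\zeta-\mu})\bigr]=O(\varepsilon).
\]
Integrating \eqref{eq:dil} finishes the proof.
\end{proof}

\subsection{The Bernoulli process on the interval}

\begin{thm}\label{thm:main}
Let $D=1$. There are absolute constants $c_0,C>0$ such that, for all $n\ge1$ and $0<p\le1$,
\begin{enumerate}
\item $\displaystyle\biggl|\dtwo(\Xi,\Pi)-\frac{4\pi-1}{3\pi}\sqrt{\frac2\pi}\;\frac{1-\sqrt{1-p}}{\sqrt{np}}\biggr|\le\frac Cn$;
\item $\displaystyle c_0\,\frac p{1\vee\sqrt{np}}\le\dtwo(\Xi,\Pi)\le\frac{10}3\,\frac p{1\vee\sqrt{np}}$;
\item $\displaystyle0\le\dtwo(\Xi,\Pi)-\frac{1-e^{-np}}{2n}\le np^2$.
\end{enumerate}
\end{thm}

\begin{proof}
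\emph{Step 1, elementary bounds.} Rounding the points of $\Pi$ gives
\begin{equation}\label{eq:round}
 \dtwo(\Xi_0,\Pi)\le(1-e^{-\lambda})/(2n),
\end{equation}
and a maximal coupling at each site gives $\dtwo(\Xi,\Xi_0)\le np^2$. Let $f(\xi)$ be the mean position of the points of $\xi$, with $f(0):=1/2$. Such averages of $[0,1]$-valued $1$-Lipschitz functions are $1$-Lipschitz for $\done$ (Schuhmacher and Xia, 2008, Section~4.3). We have $\EE f(\Xi)-\EE f(\Pi)=(1-q^n)/(2n)$, and (iii) follows.

The upper bound in (ii) follows from (iii) if $\lambda\le1$. If $\lambda>1$ it follows from Proposition~\ref{prop:explicit} and \eqref{eq:round}, as $2\sqrt2+\frac12<\frac{10}3$. The main term in (i) lies between $\kappa\sqrt\lambda/(2n)$ and $\kappa\sqrt\lambda/n$. So the lower bound in (ii) follows from (i) for large $\lambda$, and from (iii) for bounded $\lambda$. For $\lambda<1$ both terms in (i) are $O(1/n)$. By \eqref{eq:round}, it remains to prove that
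\begin{equation}\label{eq:goal}
 \lambda\,\dtwo(\Xi_p,\Xi_0)=\kappa(\sigma_0-\sigma_p)+O(p)\qquad(\lambda\ge1).
\end{equation}

\emph{Step 2, the function $h$.} Proposition~\ref{prop:line}(ii) shows that $\varepsilon=O(1)$. By Proposition~\ref{prop:flow}(i), $(h/\sigma)'=O(\sigma^{-2})$, and therefore
\begin{equation}\label{eq:slope}
 \EE\norm{Y_a}=\frac{\sigma_a}{\sigma_0}\,\EE\norm{Y_0}+O(1).
\end{equation}
To evaluate $\EE\norm{Y_0}$ we use the interpolation for $p=3/4$ as a reference. Let $A_a$ be the centred sum of independent $\Be(a)$ and $\Po(3/4-a)$ variables. Its third moment $3/4-3a^2+2a^3$ is positive at $0$ and negative at $0.7$, so it vanishes at some $a_0\in(0,0.7)$. Put $v_0:=\Var A_{a_0}$. By Proposition~\ref{prop:three}, $[A_{a_0}]_m$ is within $O(1)$ of a Gaussian random walk. Since $\sqrt m\,\EE|B_t-B_{\lfloor mt\rfloor/m}|\le1$, we get
\begin{equation}\label{eq:gauss}
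 d_W\bigl([A_{a_0}]_m,\sqrt{mv_0}\,B\bigr)\le C\qquad(m\ge1).
\end{equation}
For $m_0:=\lceil4\lambda/3\rceil\ge2$ we also have
\begin{equation}\label{eq:pois}
 d_W(Y_0,[A_0]_{m_0})\le C.
\end{equation}
Indeed, both are obtained from $\Pi-\lambda\Leb$ by changing the rate by less than $1$ and rounding to a grid of mesh at most $1/\lambda$.

Now \eqref{eq:slope} for the reference interpolation, \eqref{eq:gauss} and Proposition~\ref{prop:line}(iii) give $\EE\norm{[A_0]_{m_0}}=\kappa\sqrt{3m_0/4}+O(1)$. By \eqref{eq:pois} and \eqref{eq:slope}, for all $p$ and $a$,
\begin{equation}\label{eq:mean}
 \EE\norm{Y_a}=\kappa\sigma_a+O(1).
\end{equation}
Proposition~\ref{prop:flow} thus becomes
\begin{align}
 d_W(Y_a,Y_{a'})&\le\kappa(\sigma_a-\sigma_{a'})+C\ln(\sigma_a/\sigma_{a'}),\label{eq:W}\\
 \lambda\,\dtwo(\Xi_a,\Xi_{a'})&=\kappa(\sigma_a-\sigma_{a'})+O\bigl(\ln(\sigma_a/\sigma_{a'})\bigr).\notag
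\end{align}
As $\ln(\sigma_0/\sigma_p)=-\frac12\ln(1-p)$, this proves \eqref{eq:goal} for $q\ge q_0$, where $q_0\in(0,1/12]$ is an absolute constant to be chosen below.

\emph{Step 3, the case $q<q_0$.} For any coupling of $\Xi_p$ and $\Xi_0$, apply \eqref{eq:ratio} with $T=|\Xi_p|\vee|\Xi_0|\vee1$. Together with Proposition~\ref{prop:line}(ii), it shows that
\[
 \EE\bigl|\lambda\done(\Xi_p,\Xi_0)-\norm{Y_p-Y_0}\bigr|=\EE\bigl[\norm{Y_p-Y_0}\,|\lambda/T-1|\bigr]\le C.
\]
So we must prove that $d_W(Y_p,Y_0)=\kappa(\sigma_0-\sigma_p)+O(1)$. The lower bound follows from \eqref{eq:mean}, and so does the upper bound if $\sigma_p=O(1)$. In particular we may assume $q>0$. To avoid the logarithm in \eqref{eq:W}, we pass through Brownian motion, which can be dilated without error.

Take $\bar a:=1-2q$. At $a=\bar a$, the variable $Z-p$ has variance $v=3q-4q^2$ and third moment $-q+12q^2-16q^3\in[-v,0]$. Moreover $\EE|Z-p|\le6q$ and $\sigma_{\bar a}\le2\sigma_p$. Define the absolute constant $K$ by letting $-K^{-1/2}$ be the skewness of $A_{0.7}$. Put $k:=\lceil K/v\rceil$ and $m:=\lfloor n/k\rfloor$, so that $kq\asymp kv\asymp1$. If $m\le1$, then $\sigma_p=O(1)$, so assume $m\ge2$.

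Let $A$ be a sum of $k$ independent copies of $Z-p$. Move the $j$-th block of $k$ sites to $j/m$, for $1\le j\le m$, and drop the remaining sites. No site moves by more than $2/m$, so
\[
 d_W(Y_{\bar a},[A]_m)\le mk\cdot6q\cdot\frac2m+k\cdot6q\le C.
\]
The skewness of $A$ lies in $[-K^{-1/2},0]$, and hence equals that of $A_{a_1}$ for some $a_1\in[a_0,0.7]$. With $c:=(kv/\Var A_{a_1})^{1/2}\asymp1$, the variables $A$ and $cA_{a_1}$ have the same first three moments. Both are $M$-regular for an absolute $M$, as their Poisson components have means $kq$ and $3/4-a_1\ge0.05$. Proposition~\ref{prop:three} gives $d_W(Y_{\bar a},c[A_{a_1}]_m)\le C$.

Since $m\le3nq/K$ and $m_0\ge n$, we can choose $q_0$ so that $c^2m\le m_0$. Consider the chain
\begin{multline*}
 Y_p\to Y_{\bar a}\approx c[A_{a_1}]_m\to c[A_{a_0}]_m\approx c\sqrt{mv_0}\,B\\
 \to\sqrt{m_0v_0}\,B\approx[A_{a_0}]_{m_0}\to[A_0]_{m_0}\approx Y_0.
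\end{multline*}
Each link $\approx$ has $d_W$-length $O(1)$, by the above, \eqref{eq:gauss} and \eqref{eq:pois}, and changes the standard deviation of the total mass by $O(1)$. Each arrow has length at most $\kappa$ times the increase in this standard deviation, plus $O(1)$. For the Brownian arrow this follows by using the same $B$ at both ends. For the others it follows from \eqref{eq:W}, since the ratio of the standard deviations is bounded. Adding the lengths gives $d_W(Y_p,Y_0)\le\kappa(\sigma_0-\sigma_p)+C$.
\end{proof}

\begin{rem}
Part (ii) proves the conjecture of Schuhmacher and Xia, and shows that its term $1/n$ can be omitted. In (i) the relative error is $O((np)^{-1/2})$, however $p$ varies. For example, $\dtwo(\Xi,\Pi)\sim\frac\kappa2\sqrt{p/n}$ if $p\to0$ and $np\to\infty$, and $\sup_p\dtwo(\Xi,\Pi)=\kappa/\sqrt n+O(1/n)$. If $np\to0$, then (iii) gives $\dtwo(\Xi,\Pi)\sim p/2$. When $np$ tends to a finite positive limit we obtain the exact order $1/n$, but not a limiting constant.
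\end{rem}

\begin{rem}
The uniform remainder in (i) cannot be replaced by $o(1/n)$. For $p=1/(4n)$ the main term exceeds $0.24/n$, whereas (iii) bounds the distance by $0.19/n$.
\end{rem}

\subsection{Bernoulli processes in higher dimensions}

\begin{thm}
For $D\ge2$ and $\lambda=np\ge1$,
\[
 \dtwo(\Xi,\Pi)=\bigl(1-\sqrt{1-p}\bigr)\frac{\EE\norm{\Pi-\lambda\Leb}}\lambda+O(n^{-1/D}).
\]
Moreover, $\dtwo(\Xi,\Pi)\asymp n^{-1/2}\bigl(1+\sqrt{p\ln\lambda}\bigr)$ if $D=2$, and $\dtwo(\Xi,\Pi)\asymp n^{-1/D}$ if $D\ge3$.
\end{thm}

\begin{proof}
The norm $\norm{Y_a}$ is at most $\sum_i|Z_i-p|$, which has mean at most $2\sigma_a^2$ and variance at most $\sigma_a^2$. Hence $\varepsilon(\sigma)\le C\Lambda\sigma$ for $\sigma\ge1/2$, where $\Lambda:=\lambda^{1/2-1/D}$. In this range Proposition~\ref{prop:flow}(i) gives
\[
 h(\sigma)/\sigma=\EE\norm{Y_0}/\sigma_0+O\bigl(\Lambda(1+\ln(\sigma_0/\sigma))\bigr).
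\]
Choose $a$ with $\sigma_a=\sigma_p\vee\frac12$. Since $\int_{\sigma_p}^{\sigma_0}(1+\ln(\sigma_0/\sigma))\,d\sigma\le2p\sqrt\lambda$, Proposition~\ref{prop:flow}(iii) yields
\[
 \dtwo(\Xi_a,\Xi_0)=(1-\sigma_a/\sigma_0)\,\EE\norm{Y_0}/\lambda+O(p\lambda^{-1/D}).
\]
If $a\ne p$, then $p>3/4$, $nq<1/3$ and $n(p-a)\le1/4$. In that case $\Xi$ and $\Xi_a$ differ from the full grid by $O(1)$ points on average, so $\dtwo(\Xi,\Xi_a)=O(1/n)$. Replacing $\sigma_a$ by $\sigma_p$ then changes the main term by at most $\lambda^{-1/2}=O(n^{-1/2})$. Finally, $\dtwo(\Xi_0,\Pi)$ and $|\EE\norm{Y_0}-\EE\norm{\Pi-\lambda\Leb}|/\lambda$ are $O(n^{-1/D})$ by rounding. This proves the expansion.

The average distance of the points from the grid, with value $0$ at the empty pattern, is a test function showing that $\dtwo(\Xi,\Pi)\ge n^{-1/D}/C$. The mean Wasserstein distance between $\Leb$ and the empirical measure of $k\ge2$ independent uniform points has exact order $\sqrt{(\ln k)/k}$ for $D=2$ (Ajtai, Koml\'os and Tusn\'ady, 1984) and $k^{-1/D}$ for $D\ge3$ (Dudley, 1969). Conditioning on $|\Pi|$ and using $\EE\bigl||\Pi|-\lambda\bigr|\le\sqrt\lambda$ gives the same orders, with $k=\lambda$, for $\EE\norm{\Pi-\lambda\Leb}/\lambda$ as $\lambda\to\infty$. Combining this with the expansion and the lower bound proves the remaining claims.
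\end{proof}

\section*{Appendix: proofs for Section 2}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Adjoin a point $o$ at distance $1$ from every point of $\mcx$. Then $\norm g_*\le1$ means that $g$, extended by $g(o)=0$, is $1$-Lipschitz. By linear programming duality, the norm of a finitely supported $\nu$ is the least cost of a flow with net supply $\nu$ on $\mcx$, the balance being taken up at $o$. The constraint matrix of a network flow problem is totally unimodular.

\emph{Statement (i).} For $\nu=\xi-\eta$ there is an integral optimal flow. As $d_0\le1$, it can be taken to match as many points as possible and to join the others to $o$. This gives the formula for $\done$.

For the triangle inequality, let $\nu(\mcx)\le\nu'(\mcx)$, put $R:=\nu'(\mcx)\vee1$, and let the intermediate measure $\omega$ have mass $t$. The case $t\le R$ is immediate, so let $t>R$. Choose $g$ with $\norm g_*\le1$ attaining $\norm{\nu'-\nu}$. After adding a nonnegative constant we may assume $\max g=1$, whence $0\le g\le1$. Then
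\[
 \norm{\omega-\nu}+\norm{\omega-\nu'}\ge(\omega-\nu)(g)+(\omega-\nu')(1-g)\ge\norm{\nu'-\nu}+t-R.
\]
It remains to use $(u+t-R)/t\ge1\wedge(u/R)$ for $u\ge0$.

\emph{Statement (ii).} The triangle inequality gives $\norm{g^\pm}_*\le1$. Fix $x$, and consider the pairs consisting of $u\in[0,1]$ and a flow with supply $\nu+u\delta_x$ on the support of $\nu$ together with $x$ and $o$. They form a polyhedron with integral vertices, so
\[
 \norm{\nu+\tfrac12\delta_x}\ge\tfrac12\norm\nu+\tfrac12\norm{\nu+\delta_x}.
\]
A function $g$ that is optimal for $\nu+\frac12\delta_x$ is therefore optimal for both $\nu$ and $\nu+\delta_x$, and has $g(x)=g^+(x)$. On the other hand, every $g$ that is optimal for $\nu$ satisfies $g\le g^+$. Thus $g^+$ is the pointwise supremum of the functions that are optimal for $\nu$. By complementary slackness, optimality means that $g(y)-g(z)=d_0(y,z)$ on each arc $(y,z)$ used by a fixed optimal flow. This property is preserved by suprema, so $\nu(g^+)=\norm\nu$. Applying this to $-\nu$ gives the claim for $g^-$.

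\emph{Statement (iii).} First let $p\le1/2$. If $\lambda<1$, take $\zeta=0$. Otherwise divide the grid into boxes with between $\lfloor p^{-1/D}\rfloor$ and twice that many sites per side. List the boxes so that consecutive ones are adjacent, and number the sites box by box. Let $\zeta$ have a point at $x_i$ whenever $\lfloor ip\rfloor>\lfloor(i-1)p\rfloor$. The $j$-th unit of mass of $\mu$ occupies at most $1/p+2$ consecutive sites, which include the $j$-th point of $\zeta$ and meet $O(1)$ boxes. Hence $\norm{\zeta-\mu}\le1+C\lambda^{1-1/D}$. For $p>1/2$, take the complement in the grid of the pattern constructed for $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
\emph{Statement (i).} We may assume $s:=H(1)\ge0$. Normalizing $\max g=1$ as above gives $\norm\nu=s+\sup_g\min_\alpha(\nu-s\alpha)(g)$, with $g$ ranging over the $1$-Lipschitz functions. By the minimax theorem we may take the supremum first, which gives the stated integral.

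\emph{Statement (ii).} Put $\sigma^2:=\sum_i\Var V_i$ and use $\alpha=\sigma^{-2}\sum_i(\Var V_i)\delta_{y_i}$ in (i). The variance of $H(t)-H(1)\alpha[0,t]$ is $\sigma^2\alpha[0,t](1-\alpha[0,t])\le\sigma^2/4$. Now apply Minkowski's inequality.

\emph{Statement (iii).} Suppose that $B_1>0$. By (i), $\norm B-B_1$ is the least value of
\[
 \int_0^1|B_t-G(t)|\,dt=\int_\RR\Leb\bigl(\{B>y\}\mathbin{\triangle}\{G>y\}\bigr)\,dy
\]
over nondecreasing $G$ with values in $[0,B_1]$. A level $y>B_1$ costs $\Leb\{B>y\}$, and a level $y<0$ costs $\Leb\{B\le y\}$. A level $y\in(0,B_1)$ that $G$ crosses at time $s$ costs
\[
 c_y(s):=\Leb\{t<s;\,B_t>y\}+\Leb\{t>s;\,B_t\le y\}.
\]
For $y'>y$ the difference $c_{y'}-c_y$ is nonincreasing. So the largest minimizer of $c_y$ is nondecreasing in $y$, and the levels can be optimized separately. By the symmetry of $B$,
\[
 \EE\norm B=\sqrt{2/\pi}+2\,\EE J_1,
\]
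where $J_1$ is the integral over $y>0$ of the cost $\Leb\{B>y\}$ if $B_1<y$, and $\min_sc_y(s)$ if $B_1>y$.

Define $J_T$ in the same way on $[0,T]$, where $T$ is an independent exponential time of rate $1/2$. By scaling, $\EE J_T=\EE T^{3/2}\,\EE J_1=3\sqrt{\pi/2}\,\EE J_1$. A level $y>0$ costs nothing unless it is hit before $T$, which has probability $e^{-y}$, and the path before the hitting time does not affect its cost. By the strong Markov property and $\int_0^\infty e^{-y}dy=1$, we get $\EE J_T=\EE\chi$, where $\chi$ is the cost of level $0$.

Let $\gamma$ be the last zero before $T$, and let $\Gamma_s^\pm$ be the times spent above and below $0$ up to time $s$. Then
\[
 \chi=\Gamma_\gamma^+\quad\text{if }B_T<0,\qquad
 \chi=\Gamma_\gamma^-+\min_{s\le\gamma}(\Gamma_s^+-\Gamma_s^-)\quad\text{if }B_T>0.
\]
We use It\^o's excursion theory (Revuz and Yor, 1999, Chapter~XII), normalized so that inverse local time has Laplace exponent $\sqrt{2\theta}$. Regard $T$ as the first of a Poisson process of marks of rate $1/2$. The first marked excursion occurs at a standard exponential local time $L$ and has a fair sign. The lengths of the unmarked positive and negative excursions form subordinators $U^\pm$, each with Laplace exponent $\frac12(\sqrt{1+2\theta}-1)$. These four objects are independent, and $\Gamma^\pm_\gamma=U^\pm_L$ has mean $1/2$. Since $\Gamma^+-\Gamma^-$ is monotone during each excursion,
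\[
 \EE\chi=\tfrac12-\tfrac12\,\EE\sup_{l\le L}R_l,\qquad R:=U^+-U^-.
\]
The L\'evy process $R$ is symmetric, with $\EE e^{iuR_l}=e^{-l\psi(u)}$ and $1+\psi(u)=\operatorname{Re}\sqrt{1+2iu}$. Spitzer's (1956) identity for the expected maximum of a random walk gives, on refining the time grid, $\EE\sup_{l\le t}R_l=\int_0^t\EE R_l^+\,dl/l$. Also $\EE R_l^+=\pi^{-1}\int_0^\infty(1-e^{-l\psi(u)})u^{-2}du$. Therefore
\[
 \EE\sup_{l\le L}R_l=\int_0^\infty e^{-l}\,\EE R_l^+\,\frac{dl}l
 =\frac1\pi\int_0^\infty\frac{\ln(1+\psi(u))}{u^2}\,du
 =\frac1\pi\int_0^\infty\frac{\tanh(w/2)}{\sinh w}\,dw=\frac1\pi.
\]
Here we substituted $2u=\sinh w$, for which $1+\psi(u)=\cosh(w/2)$, and integrated by parts. Altogether,
\[
 \EE\norm B=\sqrt{\frac2\pi}+\frac{1-1/\pi}{3\sqrt{\pi/2}}=\frac{4\pi-1}{3\pi}\sqrt{\frac2\pi}.\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
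\item Ajtai, M., Koml\'os, J. and Tusn\'ady, G. (1984). On optimal matchings. \emph{Combinatorica} 4, 259--264.
\item Barbour, A. D. and Brown, T. C. (1992). Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43, 9--31.
\item Deheuvels, P. and Pfeifer, D. (1986). Operator semigroups and Poisson convergence in selected metrics. \emph{Semigroup Forum} 34, 203--224.
\item Dudley, R. M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 40--50.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.
\item Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150, 663--690.
\item Leonard, H. B. (1983). Elicitation of honest preferences for the assignment of individuals to positions. \emph{J. Political Economy} 91, 461--479.
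\item Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edn. Springer.
\item Ruzankin, P. S. (2004). On the rate of Poisson process approximation to a Bernoulli process. \emph{J. Appl. Probab.} 41, 271--276.
\item Ruzankin, P. S. and Borisov, I. S. (2020). On the rate of Poisson approximation to Bernoulli partial sum processes. \emph{Statist. Probab. Lett.} 162, 108754.
\item Schuhmacher, D. and Xia, A. (2008). A new metric between distributions of point processes. \emph{Adv. Appl. Probab.} 40, 651--672. Numbering follows arXiv:0708.2777.
\item Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82, 323--339.
\item Xia, A. (1997). On the rate of Poisson process approximation to a Bernoulli process. \emph{J. Appl. Probab.} 34, 898--907.
\item Xia, A. and Zhang, F. (2008). A polynomial birth--death point process approximation to the Bernoulli process. \emph{Stochastic Process. Appl.} 118, 1254--1263.
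\item Xia, A. and Zhang, F. (2012). On the asymptotics of locally dependent point processes. \emph{Stochastic Process. Appl.} 122, 3033--3065. See also arXiv:1102.4153.
\end{list}

\end{document}
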